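# On big divisors whose multiples do not move

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a blow-up of $\mathbb P^2$ at 11 points which carries, for every $k$, an effective nef divisor $D$ with $D^2=1$ and $h^0(kD)=1$. On this surface Knutsen's three questions on uniform multiples of divisors have negative answers, and Harbourne's bounded cohomology conjecture fails. We also show that every surface has a blow-up with the same behaviour, and that on the plane blown up at 12 very general points no fixed multiple makes all ample divisors effective. The proofs do not use the SHGH conjecture.

---

In 2013 Andreas Knutsen raised three questions about a fixed smooth complex projective surface $X$ (see [3, Questions 1–3]). Call a divisor $D$ *positive* if $D^2>0$ and $D$ has positive degree with respect to an ample class. Does there exist a positive integer $m=m(X)$ such that

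* **(Q1)** $h^0(mD)\ge2$ whenever $h^0(D)=1$ and $D^2>0$?
* **(Q2)** $h^0(mD)>0$ for every positive $D$?
* **(Q3)** $h^0(D)>0$ for every positive $D$ with $D^2\ge m$?

A related conjecture of Harbourne [1, Conjecture 2.5.3], which implies bounded negativity, asserts that

* **(H)** there is a constant $c_X$ such that $h^1(C)\le c_X\,h^0(C)$ for every integral curve $C\subset X$.

It fails for a surface of general type [1, Corollary 3.1.2], and the case of rational surfaces is left open in [1]. Ciliberto, Knutsen, Lesieutre, Lozovanu, Miranda, Mustopa and Testa [3] showed that the Segre–Harbourne–Gimigliano–Hirschowitz (SHGH) conjecture would give rational counterexamples to (Q2), (Q3) and (H). They obtained no answer to (Q1), even a conditional one. We prove that all four statements fail on one rational surface.

**Proposition 1.** *There is a blow-up $S$ of $\mathbb P^2$ at $11$ points (possibly infinitely near), a divisor $\Phi$ on $S$, two elliptic curves $G_1,G_2\subset S$, and smooth irreducible curves $C_n\subset S$ of genera $g_n\to\infty$, with the following properties.*

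*(a). $C_n^2=-1$, $\;h^0(C_n)=1$, and $h^1(C_n)=g_n$.*

*(b). The divisor $D_n=C_n+G_1+G_2$ is nef, $D_n^2=1$, $\;K_S\cdot D_n=2g_n+1$, and*
$$h^0(mD_n)=1\qquad\text{for }\ 1\le m\le g_n/2 .$$

*(c). The divisor $M_n=5D_n-\Phi$ is positive, $M_n^2=5$, and $h^0(mM_n)=0$ for $1\le m\le g_n/10$.*

Thus (a) disproves (H), (b) answers (Q1), and (c) answers (Q2) and (Q3). The range in (b) has the right order of magnitude, because $(2g_n+2)D_n$ moves by Riemann–Roch.

Proposition 1 is proved in §1. In §2 we pass to points in very general position, and we show that ampleness does not save (Q2).

**Proposition 2.** *Let $X_r$ be the blow-up of $\mathbb P^2$ at $r$ very general points. If $r\ge11$, then (Q2) and (Q3) have negative answers for $X_r$. If $r\ge12$, then for every $k$ there is an ample divisor $L$ on $X_r$ such that $h^0(mL)=0$ for $1\le m\le k$.*

The divisors $D_n$ are reducible. In §3 we replace them by smooth curves, in any birational class.

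**Proposition 3.** *(a). Every smooth complex projective surface has a blow-up $X$ containing smooth irreducible curves $\Theta_n$, all with the same positive square, such that for each $m\ge1$ one has $h^0(m\Theta_n)=1$ for $n\gg0$. All of (Q1), (Q2), (Q3), (H) fail on $X$.*

*(b). Such curves, with $\Theta_n^2=1$, exist on the blow-up of $S$ at two very general points.*

All four statements hold for blow-ups of $\mathbb P^2$ at nine or fewer points (see §2.3). We do not know whether (Q1) or (H) can fail for ten points.

**Remark 1.** The starting point of our proofs is Kollár's example [8, Example 1.5.7]: on a double cover, the pull-back of a divisor which has small square and large intersection with the branch curve acquires no new sections. It is used in [1, §3.1], and a rational version of it is given in [3, §5]. In those examples a bounded multiple of each divisor already moves downstairs, so they say nothing about (Q1). What we add is the use of divisors which are not pull-backs. Each $G_i$ is one half of the preimage of a curve tangent to the branch curve. Adding it increases the square but brings no sections.

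**Remark 2.** Surfaces with infinitely many negative curves of a prescribed genus are constructed in [2, §4]; see also [10]. Positive results on (H) can be found in [1], [6], [9]. The recent preprint [11] also concerns bounded cohomology. We have not seen its text and cannot say whether it overlaps with this note.

## §1. A double cover with two split fibers

### 1.1. A rational elliptic surface

Let $E\subset\mathbb P^2$ be a smooth cubic, with a flex as the origin of the group law. Choose $\mathbb Z$-linearly independent points $p_1,\dots,p_4\in E$ and put $p_0=-2(p_1+\dots+p_4)$. Blow up $p_0,\dots,p_4$. Then, for $j=1,\dots,4$, blow up the point of the strict transform of $E$ lying over $p_j$. Denote the resulting surface by $Y$. Let $H$ be the pull-back of a line, and let $e_0,e_j,e_j'$ be the total transforms of the exceptional curves. Below, $j$ runs from 1 to 4.

The strict transform of $E$ has class
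$$F=-K_Y=3H-e_0-\sum(e_j+e_j').$$
Its normal bundle is trivial by the choice of $p_0$. Hence $|F|$ is a relatively minimal elliptic fibration with $E$ as a fiber. The curves $A_j=e_j-e_j'$ are disjoint $(-2)$-curves contained in fibers. The lines through $p_0$ form a base point free pencil of class $Q=H-e_0$, with $Q\cdot F=2$ and $Q\cdot A_j=0$.

No three of $p_0,\dots,p_4$ are collinear, so the conic through them is smooth. Its sixth common point with $E$ is $p_1+\dots+p_4$, which differs from these five, so the conic is transverse to $E$. Its strict transform $\sigma\sim2H-e_0-\sum e_j$ is a section of $|F|$, and
$$F+Q\sim2\sigma+\sum A_j. \tag{1}$$

The curves $e_0$ and $\Gamma=e_1'$ are also sections. The fiberwise translation which takes $e_0$ to $\Gamma$ is an automorphism of $Y$. On $E$ it adds the non-torsion point $p_1-p_0$. Let $\varphi$ be a positive power of this automorphism which preserves each $A_j$. For a divisor $P$ we write $P^{(n)}=\varphi^n_*P$. The curves $\Gamma_n=\varphi^n(\Gamma)$, $n\ge0$, are pairwise distinct, and
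$$\Gamma_n^2=-1,\qquad \Gamma_n\cdot F=\Gamma_n\cdot A_1=1,\qquad \Gamma_n\cdot A_j=0\quad(j\ne1).$$

If $P^2>0$, then by the Hodge index theorem only finitely many classes have square $-1$ and a given intersection number with $P$. Therefore
$$P\cdot\Gamma_n\to\infty\qquad\text{for every nef }P\text{ with }P^2>0. \tag{2}$$
Put $g_n=\frac12\,Q\cdot\Gamma_n$. Applying (2) to $F+Q$, we get $g_n\to\infty$.

### 1.2. The double cover

The system $|F+Q|$ is base point free, and
$$(F+Q)^2=4,\qquad (F+Q)\cdot A_j=0,\qquad (F+Q)\cdot\sigma=2 .$$
Let $B$ be a very general member of it. By Bertini's theorem $B$ is smooth, irreducible, disjoint from the $A_j$, and transverse to every $\Gamma_n$. It meets $\sigma$ at two distinct points $q_1,q_2$, which lie on smooth fibers $F_1\ne F_2$.

By (1), we have $B+\sum A_j\sim2\delta$ with $\delta=\sigma+\sum A_j$. Let $f:\widehat S\to Y$ be the double cover branched along the smooth curve $B+\sum A_j$. Then $f^*A_j=2\widehat A_j$, where the $\widehat A_j$ are disjoint rational $(-1)$-curves. Let $\pi:\widehat S\to S$ be their contraction. From $K_{\widehat S}=f^*(K_Y+\delta)$ we obtain
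$$2\,\pi^*K_S\sim f^*(Q-F),\qquad\text{hence}\qquad K_S^2=-2 .$$

Let us check that $S$ dominates the plane. Let $Y_0$ be the blow-up of $\mathbb P^2$ at $p_0$, and let $B_0\in|4H-2e_0|$ be the image of $B$ in $Y_0$. It is smooth, since $B\cdot e_j=1$. On the double cover $S_0$ of $Y_0$ branched along $B_0$, the anticanonical class is the pull-back of $H$. So $S_0$ is a weak del Pezzo surface of degree 2, and thus a blow-up of $\mathbb P^2$ at seven points [4, §8.1]. The total transform of $B_0$ on $Y$ is $B+\sum A_j+2\sum e_j'$, so $\widehat S$ is the normalization of $S_0\times_{Y_0}Y$. The birational morphism $\widehat S\to S_0$ contracts the $\widehat A_j$, hence it factors through $S$. Since $K_S^2=-2$, the surface $S$ is a blow-up of $\mathbb P^2$ at 11 points.

### 1.3. The curves

The rational curve $\Gamma_n$ meets the branch curve transversally at $(F+Q+A_1)\cdot\Gamma_n=2g_n+2$ points. Hence $f^*\Gamma_n$ is a smooth irreducible curve of genus $g_n$ and square $-2$. It meets $\widehat A_1$ transversally at one point and misses the other $\widehat A_j$. Its image $C_n\subset S$ is therefore smooth, and
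$$\pi^*C_n=f^*\Gamma_n+\widehat A_1,\qquad C_n^2=-1 .$$
In particular $h^0(C_n)=1$. Since $S$ is rational, $h^1(C_n)=h^1(\mathcal O_{C_n}(C_n))=g_n$. This proves Proposition 1(a).

By (1), the divisor $B|_{F_i}$ is linearly equivalent to $2q_i$. It contains $q_i$, and $F_i$ has genus one, so $B|_{F_i}=2q_i$. On the other hand, $\delta|_{F_i}=q_i$. Thus the equation of the branch curve restricts on $F_i$ to the square of a section of $\mathcal O_{F_i}(\delta)$, and the preimage of $F_i$ splits:
$$f^*F_i=G_i+G_i',\qquad i=1,2 .$$
Both components map isomorphically onto $F_i$. They meet transversally at the point over $q_i$ and nowhere else. Since $G_i\cdot f^*F_i=0$, we get $G_i^2=-1$. These curves are disjoint from the $\widehat A_j$, and we use the same letters for their images in $S$.

We have $G_1\cdot G_2=0$ and $C_n\cdot G_i=\Gamma_n\cdot F_i=1$. So $D_n=C_n+G_1+G_2$ satisfies
$$D_n\cdot C_n=1,\qquad D_n\cdot G_i=0 .$$
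Hence $D_n$ is nef and $D_n^2=1$. By adjunction, $K_S\cdot D_n=(2g_n-1)+1+1=2g_n+1$.

### 1.4. Linear systems of small degree

Put $N_n=2\Gamma_n+A_1+F=N_0^{(n)}$. Then
$$N_n\cdot\Gamma_n=N_n\cdot A_j=0,\qquad N_n\cdot F=2,\qquad N_n\cdot Q=4g_n+2 .$$
In particular $N_n$ is nef. Since $2\delta\sim F+Q+\sum A_j$, we have $N_n\cdot\delta=2g_n+2$.

**Lemma 1.** *If $P$ is a divisor on $Y$ with $N_n\cdot P<2g_n+2$, then every member of $|f^*P|$ is the pull-back of a member of $|P|$.*

*Proof.* We have $H^0(\widehat S,f^*P)=H^0(Y,P)\oplus H^0(Y,P-\delta)$. The second summand vanishes because $N_n$ is nef and $N_n\cdot(P-\delta)<0$. ∎

**Lemma 2.** *Let $k\ge0$ be an integer and $P$ a divisor on $Y$ with $4k+N_n\cdot P<2g_n+2$. Then every $W\in|k\,\pi^*D_n+f^*P|$ has the form*
$$W=f^*Z+k\,(G_1+G_2-\widehat A_1),\qquad Z\in|k(\Gamma_n+A_1)+P| .$$

*Proof.* The divisor $W+k(G_1'+G_2'+\widehat A_1)$ belongs to $|f^*P'|$, where
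$$P'=k(\Gamma_n+A_1+F_1+F_2)+P .$$
Since $N_n\cdot P'=4k+N_n\cdot P$, Lemma 1 shows that this divisor equals $f^*Z'$ for some $Z'\in|P'|$. The coefficient of $F_i$ in $Z'$ is equal to the coefficient of $G_i'$ in $f^*Z'$, which is at least $k$. So $Z=Z'-k(F_1+F_2)$ is effective, and it has the required property. ∎

Let $1\le m\le g_n/2$, and apply Lemma 2 with $k=m$ and $P=0$. The intersection matrix $\left(\begin{smallmatrix}-1&1\\1&-2\end{smallmatrix}\right)$ of $\Gamma_n$ and $A_1$ is negative definite, so $|m(\Gamma_n+A_1)|$ has only one member. Hence $|mD_n|$ has only one member. This proves Proposition 1(b).

Let $\Phi=G_1+G_1'$, so that $\pi^*\Phi\sim f^*F$. Then $\Phi$ is nef, $h^0(\Phi)\ge2$, $\Phi^2=0$, and $\Phi\cdot D_n=2$. For $M_n=5D_n-\Phi$ we get $M_n^2=5$ and $M_n\cdot\Phi=10$, so $M_n$ is positive. If $h^0(mM_n)>0$ with $m\ge1$, then $h^0(5mD_n)\ge h^0(m\Phi)\ge2$, and (b) gives $5m>g_n/2$. This proves Proposition 1(c).

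**Remark 3.** Questions (Q1)–(Q3) also have negative answers on a surface with ample canonical class. Take a very ample divisor $A$ on $S$ such that $K_S+A$ is ample, and let $w$ be the double cover of $S$ branched along a smooth member of $|2A|$. Then $h^0(w^*P)=h^0(P)+h^0(P-A)$ for any divisor $P$ on $S$, and the last term is zero when $h^0(P)\le1$. So the divisors $w^*D_n$ and $w^*M_n$ do the job.

## §2. General points and ample divisors

### 2.1. Passing to very general points

The blow-ups of $\mathbb P^2$ at $r$ ordered, possibly infinitely near, points are the fibers of a smooth projective family $\mathcal X_r\to T_r$ with irreducible base. It is defined inductively: $\mathcal X_0=\mathbb P^2$ over a point, $T_{r+1}=\mathcal X_r$, and $\mathcal X_{r+1}$ is the blow-up of the diagonal in $\mathcal X_r\times_{T_r}\mathcal X_r$.

Every line bundle on a fiber extends to the family. Ampleness and the vanishing of $h^0$ are open conditions on $T_r$. So, if countably many conditions of these two kinds hold on some fiber, they hold on $X_r$.

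Applying this to the divisors $mM_n$ on $S$, we see that (Q2) and (Q3) have negative answers for $X_{11}$. Pulling back, we get the same for all $r\ge11$.

### 2.2. Ample divisors without sections

We use the following case of a theorem of Ein, Küchle and Lazarsfeld [5, Theorem 1]. *If $D$ is a nef and big divisor on a surface, and $e_x$ is the exceptional curve of the blow-up at a very general point $x$, then $2D-e_x$ is nef.* Here and below we omit pull-backs to such a blow-up from the notation.

Take an ample divisor $A$ on $Y$ and put $\Lambda=2A+\sum(A\cdot A_j)A_j$. Then $\Lambda^2>0$, $\Lambda\cdot A_j=0$, and $\Lambda$ has positive degree on all other curves. The same is true for $\Lambda^{(n)}$, because $\varphi$ preserves each $A_j$. Hence $f^*\Lambda^{(n)}=\pi^*\Lambda_n$ for a divisor $\Lambda_n$ on $S$, which is ample by Nakai's criterion.

Fix an integer $a>H\cdot\Lambda$. On the blow-up of $S$ at a very general point $x$, consider
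$$L_n=a\,(2D_n-e_x)+\Lambda_n .$$
Both summands are nef. The second one has positive square and positive degree on every curve except $e_x$, and $L_n\cdot e_x=a>0$. So $L_n$ is ample.

Fix $m\ge1$. We claim that $h^0(mL_n)=0$ as soon as
$$m\,(8a+N_0\cdot\Lambda)<2g_n+2, \tag{3}$$
which holds for $n\gg0$. Otherwise some member of $|2maD_n+m\Lambda_n|$ has multiplicity at least $ma$ at $x$. Since $N_n\cdot\Lambda^{(n)}=N_0\cdot\Lambda$, inequality (3) allows us to apply Lemma 2 with $k=2ma$ and $P=m\Lambda^{(n)}$. The point $x$ is very general, so we may view it as a point of $\widehat S$ lying outside $G_1\cup G_2$ and the ramification curve of $f$. We obtain a divisor
$$Z\in|2ma(\Gamma_n+A_1)+m\Lambda^{(n)}|$$
which has multiplicity at least $ma$ at $y=f(x)$.

The point $\varphi^{-n}(y)$ lies outside the exceptional locus of $Y\to\mathbb P^2$, again because $x$ is very general. So the image of $\varphi^{-n}(Z)$ in $\mathbb P^2$ has a point of multiplicity at least $ma$. But $H\cdot\Gamma=H\cdot A_1=0$, so the degree of this plane curve is $m\,H\cdot\Lambda<ma$. This contradiction proves the claim.

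By §2.1, the second assertion of Proposition 2 follows for $r=12$. If $L$ is ample on $X_r$, then $3L-e_x=(2L-e_x)+L$ is ample on the blow-up of $X_r$ at a very general point, by the same argument as for $L_n$. Moreover, $h^0(m(3L-e_x))\le h^0(3mL)$. Induction on $r$, together with §2.1, completes the proof of Proposition 2.

### 2.3. Nine points are not enough

Let $X$ be a rational surface with an effective anticanonical divisor $\Xi$. By Riemann–Roch such a divisor exists when $K_X^2\ge0$. Then (H) holds by [1, Proposition 3.1.3]. Affirmative answers to (Q1)–(Q3) follow from the inequality
$$h^0(D)\ge\tfrac12D^2-c\qquad\text{for all positive }D, \tag{4}$$
where $c$ depends only on $X$.

To prove (4), note that a positive $D$ is big. Let $D=P+V$ be its Zariski decomposition, with $P$ nef, and let $\Delta=\sum t_iV_i$ be the fractional part of $V$. Put $D'=P+\Delta$. This is an integral divisor and $h^0(D)\ge h^0(D')$. We have $P^2\ge D^2>0$ and $K_X\cdot P\le0$. Hence $(K_X-D')\cdot P<0$, so $h^2(D')=0$. Since $P\cdot\Delta=0$, Riemann–Roch gives
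$$h^0(D')\ \ge\ 1+\tfrac12D^2+\tfrac12\sum\big(t_i^2V_i^2-t_i\,K_X\cdot V_i\big).$$
The number of the curves $V_i$ is less than the Picard number of $X$. Each $V_i$ either is one of the finitely many components of $\Xi$, or satisfies $K_X\cdot V_i\le0$ and hence $V_i^2\ge-2$. So the sum is bounded below, and (4) follows.

## §3. Irreducible curves

Here the role of the split fibers is played by fibers of the covering map: we blow up only one of the preimages of a general point.

### 3.1. An arbitrary birational class

Let $T$ be a smooth projective surface. Choose a finite morphism $u:T\to\mathbb P^2$ of degree $d\ge3$. After composing it with a projective transformation, we may assume that $u$ is étale over $p_0,\dots,p_4$. Then $T'=T\times_{\mathbb P^2}Y$ is a blow-up of $T$ at $9d$ points, and the projection $v:T'\to Y$ is finite of degree $d$.

Write $u_*\mathcal O_T=\mathcal O\oplus\mathcal E^\vee$. By a theorem of Lazarsfeld ([7]; [8, Theorem 6.3.55]), *for every finite covering of a projective space by a smooth connected variety, the bundle $\mathcal E(-1)$ is globally generated.* So $\mathcal E^\vee$ is a subbundle of a direct sum of copies of $\mathcal O(-1)$. Pulling back to $Y$, we get $v_*\mathcal O_{T'}=\mathcal O_Y\oplus\mathcal V$, where $\mathcal V$ embeds in a direct sum of copies of $\mathcal O_Y(-H)$. Thus, if $h^0(Y,P-H)=0$, then every member of $|v^*P|$ is a pull-back from $Y$.

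We apply this to $P=mH^{(n)}$. The divisor $H^{(n)}$ is nef and has square 1, so $h^0(mH^{(n)}-H)=0$ when
$$m<H\cdot H^{(n)}. \tag{5}$$
The class $H-\Gamma$ is effective, so $H\cdot H^{(n)}\ge H\cdot\Gamma_n$. By (2), for each fixed $m$ inequality (5) holds for $n\gg0$.

Let $X$ be the blow-up of $T'$ at two very general points $x_1,x_2$, and put $y_i=v(x_i)$. For each $n$, the member $\ell_n$ of the net $|H^{(n)}|$ through $y_1$ and $y_2$ is a general member of this net. By Bertini's theorem $v^*\ell_n$ is smooth and irreducible. Let $\Theta_n\subset X$ be its strict transform. Then $\Theta_n^2=d-2>0$.

A member of $|m\Theta_n|$ corresponds to a member of $|m\,v^*H^{(n)}|$ with multiplicity at least $m$ at $x_1$ and $x_2$. If (5) holds, the latter equals $v^*Z$ for some $Z\in|mH^{(n)}|$. As $v$ is étale at $x_i$, the divisor $Z$ has multiplicity at least $m$ at $y_1$ and $y_2$. In the plane model of $Y$ given by $|H^{(n)}|$, it is a curve of degree $m$ with two points of multiplicity $m$. Hence $Z=m\ell_n$, and $h^0(m\Theta_n)=1$. In particular, (Q1) fails on $X$.

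Let $\Psi$ be the pull-back of $F$ to $X$. It is nef, $h^0(\Psi)\ge2$, $\Psi^2=0$, and $\Psi\cdot\Theta_n=3d$. The divisor $19\Theta_n-\Psi$ has square $19(13d-38)>0$ and positive intersection with $\Psi$, so it is positive. As at the end of §1.4, its $m$-th multiple has no sections when $h^0(19m\Theta_n)=1$. So (Q2) and (Q3) fail.

Finally, $K_X\cdot\Theta_n\to\infty$. Indeed, suppose it were bounded above along a subsequence. Since $h^2(m\Theta_n)\le p_g(X)$, Riemann–Roch would give $h^0(m\Theta_n)\ge2$ along this subsequence for a fixed $m$, which is impossible. Hence $h^1(\Theta_n)\ge-\chi(\Theta_n)\to\infty$, and (H) fails. This proves Proposition 3(a).

### 3.2. Thirteen points

Let $R=2H-e_1-e_2-e_2'$. This is the class of the conics which pass through $p_1$ and are tangent to $E$ at $p_2$. The three base points are not collinear, because $p_1+2p_2\ne0$. So $|R|$ is a base point free net on $Y$ which defines a birational morphism to $\mathbb P^2$. We have $R^2=R\cdot A_1=1$ and $R\cdot A_j=0$ for $j\ne1$.

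Take very general points $x_1,x_2\in S$, view them on $\widehat S$, and put $y_i=f(x_i)$. The member $R_n$ of $|R^{(n)}|$ through $y_1$ and $y_2$ is smooth, irreducible and transverse to the branch curve. As in §1.3, the curve $f^*R_n$ is smooth and irreducible. Its image in $S$ is a smooth curve with pull-back $f^*R_n+\widehat A_1$, and so has square 3. The strict transform $\Theta_n$ of this image on the blow-up of $S$ at $x_1,x_2$ has $\Theta_n^2=1$.

A member of $|m\Theta_n|$ gives a divisor $W\in|m(f^*R_n+\widehat A_1)|$ with multiplicity at least $m$ at $x_1$ and $x_2$. Let $n$ be so large that $m\,N_0\cdot R<2g_n+2$. By Lemma 1,
$$W+m\widehat A_1=f^*Z,\qquad Z\in|m(R_n+A_1)|,$$
and $Z$ has multiplicity at least $m$ at $y_1$ and $y_2$. On the blow-up of $Y$ at these two points, $Z$ defines a member of $|m(\widetilde R_n+A_1)|$, where $\widetilde R_n$ is the strict transform of $R_n$. The intersection matrix of $\widetilde R_n$ and $A_1$ is again $\left(\begin{smallmatrix}-1&1\\1&-2\end{smallmatrix}\right)$. Hence $Z$ is unique, and $h^0(m\Theta_n)=1$. This proves Proposition 3(b).
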